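\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cMK}{\mathcal{MK}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FrM}{\mathrm{FrM}}
\newcommand{\cx}{\mathrm{cx}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Ban}{\mathrm{Ban}}
\newcommand{\Lban}{\mathbf{L}\mathrm{ban}\,}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\HHom}{\underline{\mathrm{Hom}}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Sym}{\mathrm{Symm}}
\newcommand{\rel}{\mathrm{rel}}
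\newcommand{\tp}{\mathrm{top}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tot}{\mathrm{Tot}\,}
\newcommand{\hten}{\hat{\otimes}}
\newcommand{\bt}{\bullet}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We show that for every locally multiplicatively convex Fr\'echet algebra, the relative Chern character is the universal smooth map from relative $K$-theory to a complex of Fr\'echet spaces. It follows that Pridham's description of real Deligne cohomology as a completion of $K$-theory extends to all complex analytic spaces, remains valid when $K_0$ is included, and has an integral refinement.
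\end{abstract}

\title[$K$-theory of Fr\'echet algebras and Deligne cohomology]{Completed $K$-theory of Fr\'echet algebras and Deligne cohomology of complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The aim of this paper is to find the best approximation to the algebraic $K$-theory of a Fr\'echet algebra $A$ by topological vector spaces. Pridham \cite{P1} regarded $1$-connective $K$-theory as a presheaf $Z\mapsto K_{>0}(C^\infty(Z,A))$ on Fr\'echet manifolds, and formed its derived pro-Banach completion $K_{\Ban,>0}(A)$. His main theorem \cite[Theorem 2.31]{P1} identifies $K_{\Ban,>0}(\cO_X)$ locally with the real Deligne complex of a complex manifold $X$. The proof needs $\GL_n(A)$ to be a manifold which retracts smoothly onto the unitary group. We will dispense with both conditions.

The lowest degree indicates what to expect. A continuous trace $\tau$ on $A$ assigns the number $\int\tau(\tr\,g^{-1}dg)$ to a path $g$ in $\GL_n(A)$ starting at $1$, as in the determinant of de la Harpe and Skandalis \cite{HS}. Such paths represent classes in Karoubi's relative $K$-group $K_1^{\rel}(A)$. One therefore expects the smooth functionals on relative $K$-theory to be the cyclic cocycles, whatever the topology of $\GL_n(A)$.

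Let $A$ be any m-convex (locally multiplicatively convex) Fr\'echet algebra, real or complex and not necessarily commutative. Write $\cK(A)$ for the connective $K$-theory presheaf, $K_{\Ban}(A)$ for its completion, and $C^\lambda(A)$ for the continuous cyclic complex. We prove the following.

\begin{enumerate}
\item For all Fr\'echet spaces $V$, the relative Chern character gives isomorphisms
\[
 HC^{i-1}(A,V)\cong H^i(\cK^{\rel}(A),V)
\]
from continuous cyclic cohomology to smooth cohomology (Theorem \ref{relthm}). This fails without m-convexity (Example \ref{sharp}).

\item Integrally, a presheaf version of Karoubi's multiplicative $K$-theory is the universal approximation to $\cK(A)$ built from Fr\'echet spaces and homotopy invariant presheaves (Theorem \ref{intthm}).

\item If the test manifolds $Z$ are required to be convex, then $K_{\Ban}(A)$ is the homotopy fibre of the Chern character
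\[
 K^{\tp}(A)_{\R}\to\Sigma^2C^\lambda(A).
\]
With the test manifolds of \cite{P1}, the same holds for a class of algebras which includes all nuclear m-convex algebras with open unit group (Theorem \ref{banthm}).

\item With either choice of test manifolds, and for every complex analytic space $X$, possibly singular or non-reduced, there is a local equivalence
\[
 K_{\Ban}(\cO_X)\simeq\mathrm{cone}\Big(\bigoplus_{p\ge0}\Sigma^{2p-1}\R(p)\to\Sigma C^\lambda(\cO_X/\Cx)\Big)
\]
(Theorem \ref{spacethm}). For a manifold, the right side is $\bigoplus_{p\ge0}\Sigma^{2p}\R_{\mathcal D}(p)$.
\end{enumerate}

The last statement, together with its version for $K_{>0}$, contains the main theorem of \cite{P1}. It also shows that the weight $0$ summand, which is adjoined by hand in \cite[Definition 2.32]{P1}, does arise by completing $K_0$. This was considered unlikely in \cite[Remark 2.33]{P1}.

In outline, the proof runs as follows. Relative $K$-theory has the homology of the simplicial set of flat $\gl(A)$-connections on simplices. Even when $\GL_n(A)$ is not a manifold, the flat connections on a simplex are parametrised by a Fr\'echet space, because linear differential equations can be solved in $A$. A van Est argument identifies the smooth cochains on this simplicial space with Lie algebra cochains. The theorem of Loday--Quillen and Tsygan then isolates cyclic homology. What remains of $K$-theory is homotopy invariant, and is treated by descent.

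The paper is arranged in two sections. Section \ref{smoothsn} sets up smooth cohomology and proves the van Est theorem, Proposition \ref{vanest}. Section \ref{Ksn} contains the results above, in the order listed, and ends with the cases we have not settled.

The closest earlier work besides \cite{P1} is its sequel \cite{P2}. There, the fibre of a Chern character to cyclic homology is obtained for $K$-theory of schemes and dg categories, and an analytic variant is discussed on formal neighbourhoods of infinite-dimensional manifolds. That approach uses nilpotent thickenings and Goodwillie's theorem. We keep the unthickened test manifolds of \cite{P1}, where Goodwillie's theorem is not available. Relative $K$-theory, its simplicial model and its Chern character are due to Karoubi and Connes--Karoubi \cite{K1,CK}. Spaces of flat connections on simplices go back to Sullivan; see \cite{He}. The double complex in Proposition \ref{vanest} follows the pattern of van Est and Bott \cite{vE,Bo}, and a de Rham resolution is used in a similar way in \cite{P2}. Passing to primitive elements is the strategy of \cite{P1}. Aoki \cite{Ao} recovered topological $K$-theory of Banach algebras by solidification, and Proposition \ref{topprop} parallels his discreteness argument.

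\subsection*{Notation}
Complexes are graded homologically, and $\Sigma$ is suspension (written $[-1]$ in \cite{P1}). Fr\'echet spaces are real, $\hten$ is the completed projective tensor product, and $\HHom$ is the complex of continuous linear maps. Smoothness is meant in the sense of \cite{KM}, whose exponential law we use freely. Algebras are unital unless we say otherwise. A Fr\'echet algebra is \emph{m-convex} if its topology is defined by submultiplicative seminorms. In that case a smooth function with invertible values has a smooth inverse, as one checks in the Banach algebra completions.

Presheaves, limits and colimits are $\infty$-categorical, and $\map$ denotes the mapping spectrum. Chain complexes are regarded as spectra when needed. For a spectrum $F$ we put $F_{\Q}=F\wedge H\Q$ and $F_{\R}=F\wedge H\R$. For a space $Y$, its rational chain complex is $\Q[Y]$. We write $K$ for connective $K$-theory and $K_{>0}$ for its connected cover.

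\section{Smooth cohomology}\label{smoothsn}

\subsection{Test manifolds and completion}

\begin{definition}
Fix an infinite cardinal $\kappa$. Let $\FrM$ be the category of open subsets of Fr\'echet spaces of density at most $\kappa$, with smooth maps. Let $\FrM^{\cx}$ be the full subcategory of non-empty convex open subsets. Throughout, $\cT$ denotes either category, and all algebras have density at most $\kappa$.
\end{definition}

For $\kappa=\aleph_0$, the category $\FrM$ is that of \cite[Definition 1.6]{P1}.

\begin{definition}
For a Fr\'echet space or complex of Fr\'echet spaces $V$, let $\Sm V$ be the presheaf $Z\mapsto C^\infty(Z,V)$ on $\cT$. For a presheaf of spectra $F$, put
\[
 \RG(F,V)=\map(F,\Sm V),\qquad H^i(F,V)=\pi_{-i}\RG(F,V).
\]
For a presheaf of spaces $Y$ we apply this to $\Sigma^\infty_+Y$, and write $\tilde H^*$ for the reduced version. A presheaf $H$ is \emph{homotopy invariant} if $H(Z)\to H(Z\times\R)$ is always an equivalence.
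\end{definition}

A homotopy invariant presheaf takes the same value on a non-empty convex set as on a point.

We recall the following from \cite[Lemma 1.4, Propositions 1.5 and 1.11]{P1}; the proofs apply to either choice of $\cT$. Complexes of pro-Banach spaces form a model category whose weak equivalences, the strict quasi-isomorphisms, are detected by the functors $\HHom(-,\ell^\infty(I))$. The functor $\Sm$ is right Quillen. Its derived left adjoint is $\mathbf L\mathrm{ban}$, and we write $\Lban F$ for $\Lban(F_{\R})$. Thus
\[
 \HHom(\Lban F,\ell^\infty(I))\simeq\RG(F,\ell^\infty(I)).
\]
In particular, $\Lban F\simeq0$ if $\RG(F,V)\simeq 0$ for all Banach spaces $V$. The completion of the constant presheaf $\underline{F}$ on a spectrum $F$ is $F_{\R}$ with its finest locally convex topology, and we denote this by $F_\R$ as well.

\begin{definition}
Call a Fr\'echet space \emph{hilbertian} if it is separable and its topology is defined by Hilbert seminorms. Let $\cN\subset\FrM$ consist of the open subsets of hilbertian spaces. Let $\langle\cN\rangle$ be the class of presheaves of spectra on $\FrM$ generated under colimits and shifts by the $\Sigma^\infty_+N$ for $N\in\cN$.
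\end{definition}

Nuclear Fr\'echet spaces are hilbertian. If $V$ is hilbertian, then so are its finite powers and, by the Sobolev inequalities, the space of smooth maps from a simplex to $V$. The class $\langle\cN\rangle$ is closed under retracts and contains the constant presheaves.

\begin{lemma}\label{descent}
If $F\in\langle\cN\rangle$ vanishes on all non-empty convex objects, then $\RG(F,V)\simeq0$ for all Fr\'echet spaces $V$.
\end{lemma}
\begin{proof}
The presheaf $F$ is the left Kan extension of its restriction to $\cN$, so we may compute $\RG(F,V)$ on $\cN$. Objects of $\cN$ are Lindel\"of and have smooth bump functions, so they are smoothly paracompact \cite[Theorem 16.10]{KM}. Hence the sheaf $\Sm V$ has no higher cohomology on any of them, and defines a hypersheaf of spectra for the topology of open covers. Since convex open sets form a base, the hypersheafification of $F|_{\cN}$ is zero.
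\end{proof}

\subsection{Symmetric powers}

We will twice use the following observation. Let $S=\bigoplus_{k\ge0}\Sym^kP$ in characteristic $0$, with the coproduct for which $P$ is primitive, and put $\bar S=\bigoplus_{k>0}\Sym^kP$. The reduced coproduct $\bar S\to\bar S\otimes\bar S$ vanishes on $P$. Its composite with the product is $2^k-2$ on $\Sym^kP$, so it is split injective on $\bigoplus_{k\ge2}\Sym^kP$. For any cohomology theory $h$, restriction to $P$ therefore gives an exact sequence
\begin{equation}\label{prim}
 h(\bar S\otimes\bar S)\to h(\bar S)\to h(P)\to0.
\end{equation}

\begin{lemma}\label{symlemma}
For spectra $F$ with $\pi_{\le0}F=0$, there is a natural equivalence $\Q[\Omega^\infty F]\simeq\bigoplus_{k\ge0}\Sym^k_{\Q}F_{\Q}$. The map $\iota\colon F\to\Q[\Omega^\infty F]$ given by the summand $k=1$ induces the Hurewicz homomorphism. If $F$ is a presheaf of such spectra and $Y=\Omega^\infty F$, then the diagonal of $Y$ gives an exact sequence
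\[
 \tilde H^*(Y\wedge Y,V)\to\tilde H^*(Y,V)\xrightarrow{\iota^*}H^*(F,V)\to0.
\]
\end{lemma}
\begin{proof}
The equivalence is standard. The map $\Omega^\infty F\to\Omega^\infty F_{\Q}$ is a rational homology equivalence, and $F_{\Q}$ is functorially modelled by a simplicial $\Q$-vector space $W$ with $W_0=0$. The ring homomorphism $\Q[W]\to\prod_k\Sym^kW$ given by $[w]\mapsto\exp w$ is a weak equivalence, by the calculation of the rational homology of Eilenberg--MacLane spaces. The product is equivalent to the sum because $\Sym^kW$ is $k$-connective.

The endomorphism $2$ of $F$ acts on $\Sym^kF_{\Q}$ by $2^k$. By naturality, the Hurewicz homomorphism therefore has only its component $k=1$. Naturality for the diagonal $F\to F\oplus F$ and for the two inclusions identifies the last sequence with \eqref{prim}.
\end{proof}

\subsection{Flat connections and Lie algebra cohomology}

In this subsection $B$ is a Fr\'echet algebra which need not be unital. For a possibly non-unital real algebra $R$, let $G(R)$ be the group of invertible elements of $1+R$ in the unitalisation. When $R$ is unital, $G(R)\cong R^\times$.

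\begin{lemma}\label{ode}
Let $B$ be m-convex and $a\in C^\infty([0,1],B)$. The equation $u'=ua$, $u(0)=1$ has a unique smooth solution in $1+B$. It takes values in $G(B)$, and $u(1)^{\pm1}$ depend smoothly on $a$.
\end{lemma}
\begin{proof}
Put
\[
 u(s)=\sum_{k\ge0}\int_{0\le s_1\le\dots\le s_k\le s}a(s_1)\cdots a(s_k)\,ds_1\cdots ds_k.
\]
For each submultiplicative seminorm, the $k$th term comes from a $k$-linear map of norm at most $1/k!$. So the series and all its derivatives in $a$ converge uniformly on sets bounded for that seminorm. In the same way we solve $v'=-av$, $v(0)=1$. Then $(uv)'=0$, so $uv=1$. The function $w=vu-1$ satisfies $w'=wa-aw$ and $w(0)=0$, so it vanishes by Gronwall's inequality. Any other solution $\tilde u$ has $(\tilde uv)'=0$, which gives uniqueness.
\end{proof}

\begin{definition}
Let $\Delta^p=\{t\in\R^p: t_i\ge0,\ \sum t_i\le1\}$, with zeroth vertex at the origin. Put $B_p=C^\infty(\Delta^p,B)$ and $B(Z)=C^\infty(Z,B)$. Define a simplicial presheaf on $\cT$ by
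\[
 \Fl(B)_p(Z)=G(B(Z))\backslash G(B_p(Z)).
\]
For $\alpha\colon[p]\to[1]$, let $\lambda_\alpha\colon\Delta^p\to[0,1]$ be the affine function with value $\alpha(i)$ at the $i$th vertex.
\end{definition}

The coset of $y$ is determined by the flat connection $y^{-1}dy$. If $B$ is m-convex then so is $B_p$. Multiplication by the functions $\lambda_\alpha$ is a simplicial homotopy from $0$ to the identity of $B_\bt$.

For $s\in[0,1]$ and $f\in B_p$, write $(r_sf)(t)=f(st)$. Let $\mathsf E=\sum t_i\partial_i$ be the Euler vector field, and put $B_p^0=\{\beta\in B_p:\beta(0)=0\}$. For $\beta\in B_p^0$, the expression
\[
 \eta_s(\beta)=s^{-1}r_s\beta=\int_0^1\sum_it_i\,r_{\sigma s}(\partial_i\beta)\,d\sigma
\]
is smooth in $s\in[0,1]$ and is continuous and linear in $\beta$.

\begin{lemma}\label{rep}
If $B$ is m-convex, then $y\mapsto\bar y:=y^{-1}\mathsf Ey$ identifies $\Fl(B)_p$ with the presheaf represented by the Fr\'echet space $B_p^0$.
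\end{lemma}
\begin{proof}
Each coset has a unique representative with $y(0)=1$. We have
\begin{equation}\label{radial}
 \partial_s(r_sy)=(r_sy)\,\eta_s(\bar y),
\end{equation}
so that representative is determined by $\bar y$, by Lemma \ref{ode} for $B_p$.

Conversely, given $\beta$, solve $u'(s)=u(s)\eta_s(\beta)$ with $u(0)=1$, and put $y=u(1)$. Then $y^{\pm1}$ depend smoothly on $\beta$. For fixed $\sigma$, the functions $s\mapsto u(\sigma s)$ and $s\mapsto r_\sigma u(s)$ solve the same equation, so $u(\sigma)=r_\sigma y$. Setting $\sigma=0$ gives $y(0)=1$. Differentiating at $\sigma=1$ gives $\bar y=\beta$.
\end{proof}

\begin{definition}\label{intdef}
Let $\hat E_\bt(B)=\hat\Lambda^\bt B$ be the completed Chevalley--Eilenberg complex of $B$, regarded as a Lie algebra. Define $I\colon\Q[\Fl(B)]\to\Sm\hat E_\bt(B)$ on $p$-simplices by
\[
 I(y)=\int_{\Delta^p}y^{-1}\partial_1y\wedge\dots\wedge y^{-1}\partial_py\;dt.
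\]
\end{definition}

This is a chain map by the Maurer--Cartan equation and Stokes' theorem, and it is natural in $B$.

\begin{proposition}\label{vanest}
If $B$ is m-convex, then for all Fr\'echet spaces $V$ the map
\[
 I^*\colon\HHom(\hat E_\bt(B),V)\to\RG(\Fl(B),V)
\]
is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Let $D^{p,q}$ be the space of smooth maps $c\colon B_p^0\times(B_p)^q\to V$ which are multilinear and alternating in the last $q$ variables. This is cosimplicial in $p$, using the identification $B^0_p=\Fl(B)_p$. By Lemma \ref{rep}, the complex $D^{\bt,0}$ computes $\RG(\Fl(B),V)$. Also $D^{0,q}=\HHom(\hat E_q(B),V)$.

\emph{The second differential.} For $\xi\in B_p$, let $\rho(\xi)$ be the vector field $\beta\mapsto\mathsf E\xi+[\beta,\xi]$ on $B_p^0$. Put
\begin{align*}
 (dc)(\beta;\xi_0,\dots,\xi_q)={}&\sum_i(-1)^i(\rho(\xi_i)c)(\beta;\dots,\hat\xi_i,\dots)\\
 &+\sum_{i<j}(-1)^{i+j}c(\beta;[\xi_i,\xi_j],\dots,\hat\xi_i,\dots,\hat\xi_j,\dots).
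\end{align*}
Take a finite-dimensional manifold $M$, possibly with corners, and $y\in G(B_p(M))$. In local co-ordinates $m_i$ on $M$, put $\xi_i=y^{-1}\partial y/\partial m_i$. Define $y^*c\in\Omega^q(M,V)$ to have components $c(\bar y;\xi_{i_1},\dots,\xi_{i_q})$. Direct differentiation gives
\[
 \frac{\partial\bar y}{\partial m_i}=\rho(\xi_i)(\bar y),\qquad
 \frac{\partial\xi_i}{\partial m_j}-\frac{\partial\xi_j}{\partial m_i}=[\xi_i,\xi_j],
\]
and hence $y^*dc=d\,y^*c$. The maps $y^*$ are jointly injective, as we see by taking $y=y_0\exp(m_1\xi_1)\cdots\exp(m_q\xi_q)$ at $m=0$. Identities in $D$ may therefore be checked after pullback. In particular, $d^2=0$ and $d$ commutes with the cosimplicial operators. We give $\Tot D$ the differential $\delta+(-1)^pd$, where $\delta$ is the alternating sum of the cofaces.

\emph{The projection $\Tot D\to D^{0,\bt}$ is a quasi-isomorphism.} Define
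\[
 (hc)(\beta;\xi_1,\dots,\xi_{q-1})=\int_0^1c(r_s\beta;\eta_s(\beta),r_s\xi_1,\dots,r_s\xi_{q-1})\,ds.
\]
By \eqref{radial}, $y^*hc$ is the integral over $s$ of the pullback of $c$ along $(s,m)\mapsto r_sy(m)$. The usual homotopy formula thus gives $dh+hd=\mathrm{id}-r_0^*$. Here $r_0^*$ is the cosimplicial operator associated to $[p]\to[0]\to[p]$. It follows that $D^{p,\bt}\to D^{0,\bt}$ is a homotopy equivalence, and so all cosimplicial operators are quasi-isomorphisms for $d$. This proves the claim.

\emph{The projection $\Tot D\to D^{\bt,0}$ is a quasi-isomorphism.} For $q>0$, the operators
\[
 (H_\alpha c)(\beta;\xi_1,\dots,\xi_q)=c(\beta;\lambda_\alpha\xi_1,\dots,\lambda_\alpha\xi_q),\qquad\alpha\colon[p]\to[1],
\]
form a cosimplicial homotopy from $0$ to the identity of $D^{\bt,q}$. So these complexes are acyclic. The claim follows because $D$ lies in the first quadrant.

\emph{Comparison.} For $c\in D^{0,k}$ and $0\le p\le k$, define $J_pc\in D^{p,k-p}$ by
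\[
 (J_pc)(\bar y;\xi_1,\dots,\xi_{k-p})=\int_{\Delta^p}c(y^{-1}\partial_1y,\dots,y^{-1}\partial_py,\xi_1,\dots,\xi_{k-p})\,dt.
\]
An element $y\in G(B_p(M))$ can be viewed as $\hat y\in G(B(\Delta^p\times M))$, and $y^*J_pc$ is the integral of $\hat y^*c$ along $\Delta^p$. Stokes' theorem gives
\[
 J_p\,dc=\delta J_{p-1}c+(-1)^pdJ_pc.
\]
So $J=\sum_pJ_p$ is a chain map $D^{0,\bt}\to\Tot D$. It is a section of the first projection, hence a quasi-isomorphism. Its composite with the second projection is $I^*$.
\end{proof}

\begin{corollary}\label{breen}
Let $C$ be a non-negatively graded complex of Fr\'echet spaces of density at most $\kappa$. Then $\HHom(C,V)\to\RG(\Sm C,V)$ is a quasi-isomorphism for all Fr\'echet spaces $V$.
\end{corollary}
\begin{proof}
Since $C$ is the union of its brutal truncations, we may assume that it is a single space $W$ in degree $0$. Give $W$ the zero multiplication. As $W_\bt(Z)$ is contractible, $\Fl(W)\simeq\Omega^\infty\Sigma\Sm W$. By Proposition \ref{vanest}, $H^j(\Fl(W),V)$ consists of the continuous alternating $j$-linear maps, so the automorphism $2$ of $W$ acts on it by $2^j$. By Lemma \ref{symlemma}, $H^j(\Sigma\Sm W,V)$ is the eigenspace for the eigenvalue $2$. It therefore vanishes for $j\ne1$. Finally, $H^0(\Sm W,V)$ consists of the smooth additive maps $W\to V$, and these are the continuous linear maps.
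\end{proof}

\section{Completions of $K$-theory}\label{Ksn}

\subsection{Relative $K$-theory and cyclic homology}

\begin{definition}
For a Fr\'echet algebra $A$, define presheaves of spectra on $\cT$ by
\[
 \cK(A)(Z)=K(A(Z)),\qquad\cK^{\tp}(A)=|\cK(A_\bt)|.
\]
Define $\cK_{>0}(A)$ and $\cK^{\tp}_{>0}(A)$ in the same way from $K_{>0}$. Let $\cK^{\rel}(A)$ be the fibre of $\cK_{>0}(A)\to\cK^{\tp}_{>0}(A)$. We write $K^{\tp}(A)$ and $K^{\rel}(A)$ for the values at a point, and put
\[
 K_{\Ban}(A)=\Lban\cK(A),\qquad K_{\Ban,>0}(A)=\Lban\cK_{>0}(A).
\]
\end{definition}

The spectra $K^{\tp}(A)$ and $K^{\rel}(A)$ are those of \cite{K1,CK}. For a Banach algebra, $K^{\tp}(A)$ is the usual connective topological $K$-theory; in particular $K^{\tp}(\Cx)=ku$. A \emph{smooth homotopy} between homomorphisms $A\to A'$ is a continuous homomorphism $A\to A'(\R)$ restricting to them at $0$ and $1$.

\begin{lemma}\label{basic}
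Let $A$ be m-convex.
\begin{enumerate}
\item The presheaves $\cK^{\tp}(A)$ and $\cK^{\tp}_{>0}(A)$ are homotopy invariant. Smoothly homotopic homomorphisms induce homotopic maps on them.
\item The simplicial group $K_0(A_\bt(Z))$ is constant. Hence $\cK^{\rel}(A)$ is also the fibre of $\cK(A)\to\cK^{\tp}(A)$.
\item If $H$ is homotopy invariant, then $\map(\cK^{\rel}(A),H)\simeq0$ and $\map(\Sm C,H)\simeq0$ for all complexes $C$ of Fr\'echet spaces.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ring endomorphisms $a(z,s,t)\mapsto a(z,\lambda_\alpha(t)s,t)$ of $A_p(Z\times\R)$ form a simplicial homotopy between evaluation at $s=0$ and the identity. This gives the first statement, which implies the second.

(2) For an idempotent $e\in M_n(A_p(Z))$, put $e_s=r_se$ and $a=[e_s,e_s']$. Then $[a,e_s]=-e_s'$. If $u'=ua$ as in Lemma \ref{ode}, then $ue_su^{-1}$ is constant in $s$. So $e$ is conjugate in $M_n(A_p(Z))$ to $e_0\in M_n(A(Z))$. The split injection $K_0(A(Z))\to K_0(A_p(Z))$ is therefore surjective.

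(3) The evaluations $H(-\times\R)\to H$ at $0$ and $1$ are homotopic. So for any map $F\to F(-\times\R)$, the two resulting endomorphisms of $F$ act in the same way on $\pi_*\map(F,H)$. For $F=\Sm C$, scalar multiplication connects $0$ to the identity. For $F=\cK_{>0}(A_p)$, the maps $r_s$, smoothly reparametrised by $\R$, connect $r_0$ to the identity. Thus $\cK_{>0}(A)\to\cK_{>0}(A_p)$ becomes an equivalence on applying $\map(-,H)$, and we take the limit over $p$.
\end{proof}

Put $\Fl_\infty(A)=\varinjlim_n\Fl(M_nA)$. The next lemma is Karoubi's description of relative $K$-theory, with its naturality made explicit.

\begin{lemma}\label{acyclic}
For any Fr\'echet algebra $A$, we have $\Omega^\infty\cK^{\tp}_{>0}(A)\simeq|B\GL(A_\bt(-))|$. There is a natural objectwise acyclic map $\Fl_\infty(A)\to\Omega^\infty\cK^{\rel}(A)$, and $\pi_{\le0}\cK^{\rel}(A)=0$.
\end{lemma}
\begin{proof}
Write $R_\bt=A_\bt(Z)$ and $R=R_0$. The natural acyclic maps to the plus construction give a square
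\[
\begin{array}{ccc}
 B\GL(R)&\longrightarrow&|B\GL(R_\bt)|\\
 \downarrow&&\downarrow\\
 \Omega^\infty K_{>0}(R)&\longrightarrow&\Omega^\infty|K_{>0}(R_\bt)|.
\end{array}
\]
The right map is a realisation of acyclic maps, so is acyclic. Its source has fundamental group $\pi_0\GL(R_\bt)$. This group is abelian, because elementary matrices are joined to the identity by linear paths. So the right map is an equivalence.

The fibre of the top map is $\GL(R)\backslash\GL(R_\bt)=\Fl_\infty(A)(Z)$. The map between the horizontal fibres is thus a base change of the left map, and is acyclic. As $\Fl_\infty(A)(Z)$ has one vertex, the connective spectrum $\cK^{\rel}(A)(Z)$ has $\pi_0=0$.
\end{proof}

\begin{definition}
Let $C^\lambda(A)$ be Connes' complex, with $C^\lambda_k(A)=A^{\hten(k+1)}/(1-t)$ for the signed cyclic permutation $t$, and with the Hochschild differential. Put $HC^i(A,V)=H^i\HHom(C^\lambda(A),V)$, and let
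\[
 S=\bigoplus_{k\ge0}\widehat{\Sym}{}^k(\Sigma C^\lambda(A)).
\]
\end{definition}

We use the theorem of Loday--Quillen and Tsygan \cite[\S6]{LQ}, \cite{Ts} in the following form. The complexes of coinvariants $S^{(n)}=\hat E_\bt(M_nA)_{\gl_n(\R)}$ map compatibly to $S$, and isomorphically in degrees at most $n$. The coproduct induced by the diagonal of $M_nA$ corresponds to the coproduct on $S$ for which $\Sigma C^\lambda(A)$ is primitive. The identification is given by permutations of tensor factors, so it holds for completed tensor products, as in \cite[Lemma 2.23]{P1}. Up to sign, the projection $\tr\colon\hat E_\bt(M_nA)\to\Sigma C^\lambda(A)$ is the generalised trace
\[
 \xi_0\wedge\dots\wedge\xi_k\mapsto\sum_{\sigma\in\Sigma_k}\mathrm{sgn}(\sigma)\,\tr(\xi_0\otimes\xi_{\sigma1}\otimes\dots\otimes\xi_{\sigma k}).
\]

\begin{lemma}\label{lqt}
Let $A$ be m-convex and $Y=\Fl_\infty(A)$. Integration gives isomorphisms
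\[
 H^*\HHom(\bar S,V)\cong\tilde H^*(Y,V),\qquad H^*\HHom(\bar S\hten\bar S,V)\cong\tilde H^*(Y\wedge Y,V),
\]
under which the reduced coproduct corresponds to the diagonal.
\end{lemma}
\begin{proof}
We first show that $\hat E_\bt(M_nA)\to S^{(n)}$ is a continuous chain homotopy equivalence. The algebra $\gl_n(\R)$ acts on $\hat E_k(M_nA)$ through the finite-dimensional representation $\gl_n(\R)^{\otimes k}$, on which its centre acts trivially. The Casimir operator therefore splits the complex as the sum of its kernel, which is isomorphic to $S^{(n)}$, and its image. On the image it is invertible. It is also null-homotopic, by Cartan's formula. So the image is contractible.

By Proposition \ref{vanest}, $H^k(\Fl(M_nA),V)\cong H^k\HHom(S,V)$ for $n>k$. Since these groups stabilise, the Milnor sequence gives the same description of $H^k(Y,V)$.

Now apply the same argument to $M_nA\times M_nA$. The functor $\Fl$ preserves products, and $\hat E_\bt$ takes products to completed tensor products, so $H^*(Y\times Y,V)\cong H^*\HHom(S\hten S,V)$. Naturality of $I$ for the diagonal and for the two inclusions $M_nA\to M_nA\times M_nA$ gives the result.
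\end{proof}

\begin{definition}\label{chdef}
For any Fr\'echet algebra $A$, the \emph{relative Chern character} is the composite
\[
 \ch\colon\cK^{\rel}(A)\xrightarrow{\iota}\Q[\Omega^\infty\cK^{\rel}(A)]\simeq\Q[\Fl_\infty(A)]\xrightarrow{\tr\circ I}\Sm\,\Sigma C^\lambda(A).
\]
\end{definition}

On homotopy groups at a point, this is the character of \cite{CK} up to normalising constants.

\begin{theorem}\label{relthm}
For every m-convex Fr\'echet algebra $A$ and every Fr\'echet space $V$, the relative Chern character induces isomorphisms
\[
 HC^{i-1}(A,V)\cong H^i(\cK^{\rel}(A),V).
\]
In particular, it induces a strict quasi-isomorphism $\Lban\cK^{\rel}(A)\simeq\Sigma C^\lambda(A)$.
\end{theorem}
\begin{proof}
Put $Y=\Fl_\infty(A)$, and let $N$ be the cokernel of $\tilde H^*(Y\wedge Y,V)\to\tilde H^*(Y,V)$. By Lemmas \ref{symlemma} and \ref{acyclic}, $\iota^*$ induces an isomorphism $N\to H^*(\cK^{\rel}(A),V)$.

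By Lemma \ref{lqt} and \eqref{prim}, restriction along $\Sigma C^\lambda(A)\subset S$ identifies $N$ with $H^*\HHom(\Sigma C^\lambda(A),V)$. The trace is a retraction for this inclusion, so $(\tr\circ I)^*$ induces the inverse identification. The composite of this with $\iota^*$ is $\ch^*$. For the last statement, take $V=\ell^\infty(J)$ for all sets $J$.
\end{proof}

\begin{example}\label{sharp}
The theorem is false for general Fr\'echet algebras. Let $A$ consist of the entire functions $f$ for which all the seminorms $\sup_z|f(z)|e^{-|z|/k}$, $k\ge1$, are finite. This is a commutative Fr\'echet algebra. By Hadamard's factorisation theorem, a unit of $A$ has the form $e^{az+b}$, and the growth condition forces $a=0$.

For $y\in\GL_n(A_1(Z))$, the function $\tr(y^{-1}y')=(\det y)'/\det y$ therefore takes values in the constants $\Cx\subset A$. So every continuous functional on $A$ which vanishes on constants lies in the kernel of
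\[
 \ch^*\colon HC^0(A,\R)\to H^1(\cK^{\rel}(A),\R),
\]
and this kernel is non-zero.
\end{example}

\subsection{Integral coefficients}

\begin{definition}
Let $\cL$ be the class of presheaves of spectra generated under limits and shifts by the homotopy invariant presheaves and the presheaves $\Sm V$ for Fr\'echet spaces $V$. For m-convex $A$, let $\cMK(A)$ be the pushout of
\[
 \cK(A)\leftarrow\cK^{\rel}(A)\xrightarrow{\ch}\Sm\,\Sigma C^\lambda(A).
\]
\end{definition}

There is thus a cofibre sequence $\Sm\,\Sigma C^\lambda(A)\to\cMK(A)\to\cK^{\tp}(A)$, as for Karoubi's multiplicative $K$-theory \cite{K2}.

The class $\cL$ is closed under extensions. It contains $C^\infty(-,V/\Gamma)$ for every discrete subgroup $\Gamma\subset V$, because the kernel and cokernel of $\Sm V\to C^\infty(-,V/\Gamma)$ are homotopy invariant by covering space theory. The next theorem therefore applies to regulators with values in $S^1$ or $\Cx^\times$.

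\begin{theorem}\label{intthm}
For every m-convex Fr\'echet algebra $A$, the presheaf $\cMK(A)$ lies in $\cL$, and
\[
 \map(\cMK(A),L)\to\map(\cK(A),L)
\]
is an equivalence for all $L\in\cL$.
\end{theorem}
\begin{proof}
Put $C=\Sigma C^\lambda(A)$, and let $Z_k\subset C_k$ be the closed subspace of cycles. The presheaf $\Sm C$ is the limit over $k$ of the presheaves associated to the bounded complexes $Z_k\to C_k\to\dots\to C_1$, since the natural map to the $k$th of these is an isomorphism on homology in degrees below $k$. So $\Sm C\in\cL$. Lemma \ref{basic}(1) then gives $\cMK(A)\in\cL$.

The fibre $F$ of $\cK(A)\to\cMK(A)$ is the fibre of $\ch$. We have $\map(F,L)\simeq0$ for homotopy invariant $L$ by Lemma \ref{basic}(3). The same holds for $L=\Sm V$ by Theorem \ref{relthm} and Corollary \ref{breen}. This property of $L$ is preserved by limits and shifts.
\end{proof}

\subsection{Pro-Banach completion}

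Let $Q(A)$ be the cofibre of the map $\underline{K^{\tp}(A)}\to\cK^{\tp}(A)$ from the constant presheaf. Define $Q_{>0}(A)$ in the same way.

\begin{proposition}\label{topprop}
Let $A$ be m-convex, and assume one of the following.
\begin{enumerate}
\item[(a)] $\cT=\FrM^{\cx}$.
\item[(b)] $A$ is smoothly homotopy equivalent to a hilbertian m-convex algebra whose group of units is open.
\end{enumerate}
Then $\Lban Q(A)\simeq0$ and $\Lban Q_{>0}(A)\simeq0$.
\end{proposition}
\begin{proof}
By Lemma \ref{basic}(1), both presheaves vanish on non-empty convex objects. This settles (a). In case (b), we may take $\cT=\FrM$, and by the same lemma we may assume that $A$ is itself hilbertian with open unit group. The algebras $A_p$ and $M_nA$ then have the same two properties. By Lemma \ref{descent}, it suffices to show that $\cK(A)$ and $\cK_{>0}(A)_{\Q}$ lie in $\langle\cN\rangle$ for every such algebra, and to apply this to each $A_p$.

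By Lemma \ref{symlemma} and the plus construction, $\cK_{>0}(A)_{\Q}$ is a retract of $\Q[B\GL(A(-))]$. This lies in $\langle\cN\rangle$ because $\GL_n(A)^k\in\cN$.

Now let $P(Z)$ be the groupoid of finitely generated projective $A(Z)$-modules. By Segal's construction \cite{Se}, $\cK(A)=\varinjlim_k\Sigma^{-k}\Sigma^\infty B^kP$, where $B^kP$ is the realisation of a multisimplicial object whose terms are finite powers of $P$. It therefore suffices to write $P$ as a colimit of retracts of objects of $\cN$.

The presheaf $P$ is the colimit over $n$ of the nerves of the groupoids of idempotent $n\times n$ matrices. An isomorphism with source $e$ is a pair $(u,v)$ satisfying $u=ue$, $v=ev$ and $vu=e$, and its target is $uv$. The $k$-simplices of the nerve are thus the smooth maps to a closed subset $N_k\subset(M_nA)^{2k+1}$. We construct a smooth retraction onto $N_k$ from a neighbourhood. Replace the first co-ordinate $a$ by the Riesz idempotent
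\[
 e=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-a)^{-1}dz.
\]
This is defined near the idempotents, because the units are open, and it lies in $M_nA$ because the contour is symmetric under conjugation. Next replace the first pair $(u,v)$ by $(ue,w^{-1}ev)$, where $w=evue+1-e$. This is an isomorphism with source $e$ wherever $w$ is invertible, and $w=1$ on $N_k$. Repeat with its target and the next pair, and so on.
\end{proof}

\begin{theorem}\label{banthm}
For every m-convex Fr\'echet algebra $A$, there is a natural cofibre sequence
\[
 \Sigma C^\lambda(A)\to K_{\Ban}(A)\to\Lban\cK^{\tp}(A).
\]
Under either hypothesis of Proposition \ref{topprop}, the last term is $K^{\tp}(A)_{\R}$, so that $K_{\Ban}(A)$ is the fibre of the map
\[
 \ch^{\tp}\colon K^{\tp}(A)_{\R}\to\Sigma K^{\rel}(A)_{\R}\xrightarrow{\ch}\Sigma^2C^\lambda(A).
\]
The same holds for $K_{\Ban,>0}(A)$, with $K^{\tp}_{>0}$ in place of $K^{\tp}$.
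\end{theorem}
\begin{proof}
Apply $\mathbf L\mathrm{ban}$ to the sequence $\cK^{\rel}(A)\to\cK(A)\to\cK^{\tp}(A)$ of Lemma \ref{basic}(2), and to its analogue for $\cK_{>0}$. Then use Theorem \ref{relthm} and Proposition \ref{topprop}.
\end{proof}

\begin{remark}
Case (a) covers all Banach algebras, and the algebra of global functions on any second countable complex space, with no sheafification. Case (b) covers $C^\infty(M,\R)$ and $C^\infty(M,\Cx)$ for compact $M$, and smooth non-commutative tori. By rescaling the co-ordinates, it also covers holomorphic functions on a polydisc and $C^\infty(\R^d,\R)$. For the last of these we obtain the description in terms of $ko$ anticipated in \cite[Remark 2.26]{P1}.
\end{remark}

\subsection{Complex spaces and Deligne cohomology}

For a complex Fr\'echet algebra $A$, let $C^\lambda(A/\Cx)$ be Connes' complex formed with $\hten_{\Cx}$. The projection $C^\lambda(A)\to C^\lambda(A/\Cx)$ is a quasi-isomorphism. Indeed, $\Cx$ is separable over $\R$, so the map of Hochschild complexes is a homotopy equivalence \cite[Theorem 1.2.13]{Lo}, with homotopies which are continuous since they are built from the separability idempotent. Connes' exact sequence then gives the statement for cyclic homology. By the open mapping theorem, the quasi-isomorphism is strict.

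\begin{definition}
Put $\R(p)=(2\pi i)^p\R$. For a complex Fr\'echet algebra $A$, define
\[
 \DD_{>0}(A)=\mathrm{cone}\Big(\bigoplus_{p>0}\Sigma^{2p-1}\R(p)\to\Sigma C^\lambda(A/\Cx)\Big),\qquad\DD(A)=\R\oplus\DD_{>0}(A),
\]
where $c\in\R(p)$ maps to $c\otimes1\otimes\dots\otimes1\in C^\lambda_{2p-2}(A/\Cx)$.
\end{definition}

\begin{lemma}\label{bott}
For $p>0$, the map $\ch^{\tp}$ for $A=\Cx$ sends $\pi_{2p}(ku_{\R})$ isomorphically onto $\R(p)\subset\Cx=C^\lambda_{2p-2}(\Cx/\Cx)$.
\end{lemma}
\begin{proof}
By Lemma \ref{acyclic}, the boundary map $\pi_{2p}ku\to\pi_{2p-1}K^{\rel}(\Cx)$ is induced, up to sign, by the quotient map $\GL(\Cx_\bt)\to\Fl_\infty(\Cx)$. Since $\iota$ induces the Hurewicz map, a generator is sent to a non-zero rational multiple of the integral of $\tr(g^{-1}dg)^{2p-1}$ over a generator of $\pi_{2p-1}\GL(\Cx)$. By Bott's formula \cite{BS}, this integral is $\pm(2\pi i)^p(2p-1)!/(p-1)!$.
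\end{proof}

Let $X$ be a second countable complex analytic space. Write $U\Subset W$ if $\bar U$ is a compact subset of $W$. We use the standard facts \cite{GR} that each $\cO_X(U)$ is a nuclear m-convex Fr\'echet algebra, and that restriction $\cO_X(W)\to\cO_X(U)$ is a compact operator when $U\Subset W$.

\begin{lemma}\label{hilb}
If $U\Subset W$, then $\cO_X(W)\to\cO_X(U)$ factors through a hilbertian Banach algebra.
\end{lemma}
\begin{proof}
By compactness, the unit ball of some submultiplicative seminorm on $A=\cO_X(W)$ has bounded image. So restriction factors through the corresponding Banach algebra completion $f\colon A\to B$. By nuclearity, we can write
\[
 f(a)=\sum_ig_i(a)c_i,\qquad\sum_i\|c_i\|^2\le1,
\]
with $g=(g_i)\colon A\to\ell^2$ continuous and linear.

Let $F$ be the Hilbert space of series $x=\sum_{k\ge1}x_k$, where $x_k$ lies in the $k$th Hilbert tensor power of $\ell^2$, with $\|x\|^2=\sum k^2\|x_k\|^2$. Then $\sum\|x_k\|\le2\|x\|$. For the concatenation product we have
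\[
 k\|(xy)_k\|\le\sum_{i+j=k}\big(i\|x_i\|\,\|y_j\|+\|x_i\|\,j\|y_j\|\big),
\]
so Young's inequality gives $\|xy\|\le4\|x\|\|y\|$. Define $\Phi\colon F\to B$ by sending the basis tensor indexed by $(i_1,\dots,i_k)$ to $c_{i_1}\cdots c_{i_k}$. The Cauchy--Schwarz inequality gives $\|\Phi x_k\|\le\|x_k\|$, so $\Phi$ is a bounded homomorphism.

The quotient $H=F/\ker\Phi$ is a hilbertian Banach algebra which injects into $B$. The map $g$ lifts $f$ to a continuous linear map $A\to H$. By injectivity, this lift is multiplicative and sends $1$ to a unit element for $H$.
\end{proof}

\begin{lemma}\label{stalk}
For $x\in X$, the map $ku\to\varinjlim_{U\ni x}K^{\tp}(\cO_X(U))$ is an equivalence.
\end{lemma}
\begin{proof}
On $\pi_0$, both sides are $K_0(\cO_{X,x})=\Z$. Put $R_p=\varinjlim_U\cO_X(U)_p$. By Lemma \ref{acyclic}, it remains to show that the split surjection $\GL(R_\bt)\to\GL(\Cx_\bt)$ given by evaluation at $x$ has contractible kernel.

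Let $m$ be a matrix over $R_p$ which vanishes at $x$. Since $\Delta^p$ is compact, $\det(1+m)$ has no zeros on $\Delta^p\times U$ for small $U$, so $1+m$ is invertible. The kernel thus consists of all such matrices $1+m$, and the maps $1+m\mapsto1+\lambda_\alpha m$ contract it.
\end{proof}

Following \cite[Definition 1.24]{P1}, a map of presheaves of pro-Banach complexes on $X$ is a \emph{local strict quasi-isomorphism} if it induces an equivalence on derived maps to every hypersheaf of pro-Banach complexes.

\begin{theorem}\label{spacethm}
For every second countable complex analytic space $X$, and for either choice of $\cT$, there are local strict quasi-isomorphisms
\[
 \DD(\cO_X)\to K_{\Ban}(\cO_X),\qquad\DD_{>0}(\cO_X)\to K_{\Ban,>0}(\cO_X)
\]
in the $\infty$-category of presheaves of pro-Banach complexes on $X$.
\end{theorem}
\begin{proof}
We treat the first map; for the second, replace each spectrum by its connected cover. Let $K'(U)$ be the fibre product of $\cK(\cO_X(U))$ and $\underline{ku}$ over $\cK^{\tp}(\cO_X(U))$. By Theorem \ref{relthm}, $\Lban K'(U)$ is the cone of a map $\Sigma^{-1}ku_{\R}\to\Sigma C^\lambda(\cO_X(U)/\Cx)$. By naturality, this map factors through $\Sigma C^\lambda(\Cx/\Cx)$, compatibly in $U$. Lemma \ref{bott} therefore gives $\Lban K'\simeq\DD(\cO_X)$.

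The cofibre of $K'\to\cK(\cO_X)$ is an extension of $Q=Q(\cO_X)$ by $\underline L$, where $L(U)$ is the cofibre of $ku\to K^{\tp}(\cO_X(U))$. Let $\cV$ be a hypersheaf of pro-Banach complexes on $X$, and put $\cW=\mathbf R\Sm\,\cV$. This is a hypersheaf on $X$ with values in presheaves on $\cT$. We must show that $\map(\underline L,\cW)$ and $\map(Q,\cW)$ vanish.

The first is the spectrum of maps from $L$ to the hypersheaf $U\mapsto\cW(U)(\mathrm{pt})$. It vanishes because $L$ has zero stalks, by Lemma \ref{stalk}.

For the second, define
\[
 \cW'(W)=\varprojlim_{U\Subset W}\cW(U),\qquad Q'(U)=\varinjlim_{W\Supset U}Q(W).
\]
The functor $Q\mapsto Q'$ is left adjoint to $\cW\mapsto\cW'$. The sets $U\Subset W$ form a covering sieve of $W$, so $\cW\simeq\cW'$. Hence
\[
 \map(Q,\cW)\simeq\map(Q',\cW)\simeq\map(\Lban Q',\cV).
\]
If $\bar U$ is not compact, then $Q'(U)$ is an empty colimit. Otherwise, choose a cofinal sequence $W_1\Supset W_2\Supset\cdots$ of neighbourhoods of $\bar U$. By Lemma \ref{hilb}, each map $\cO_X(W_k)\to\cO_X(W_{k+1})$ factors through a hilbertian Banach algebra $H_k$, so $Q'(U)\simeq\varinjlim_kQ(H_k)$. By Proposition \ref{topprop}, $\Lban Q'(U)\simeq0$, as required.
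\end{proof}

\begin{corollary}
For a second countable complex manifold $X$, the presheaf $K_{\Ban}(\cO_X)$ is locally strictly quasi-isomorphic to $\bigoplus_{p\ge0}\Sigma^{2p}\R_{\mathcal D}(p)$, where $\R_{\mathcal D}(p)$ is the Deligne complex $\R(p)\to\cO_X\to\dots\to\Omega_X^{p-1}$ with $\R(p)$ in degree $0$.
\end{corollary}
\begin{proof}
By \cite[Lemma 2.28]{P1}, there is a natural zigzag between $C^\lambda(\cO_X/\Cx)$ and $\bigoplus_{p>0}\Sigma^{2p-2}\Omega_X^{<p}$ consisting of maps which are strict quasi-isomorphisms on polydiscs. On constants it is given by non-zero rational scalars. By \cite[Lemma 1.27]{P1}, these maps are local strict quasi-isomorphisms. Now apply Theorem \ref{spacethm}.
\end{proof}

\begin{example}
On singular spaces, the cyclic complex cannot be replaced by holomorphic forms. Take $\cO_X=\Cx[\epsilon]/\epsilon^2$. Its reduced cyclic homology is $\Cx$ in each even degree and zero in odd degrees, so
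\[
 H_{2p-1}K_{\Ban}(\cO_X)\cong\Cx/\R(p)\oplus\Cx\qquad(p>0).
\]
The Deligne complex formed from K\"ahler differentials misses the second summand for all $p\ge2$.
\end{example}

\subsection{Remaining cases}

Two cases are not settled here. First, when $\cT=\FrM$, we have identified $\Lban\cK^{\tp}(A)$ only for the algebras of Proposition \ref{topprop}(b) and locally on complex spaces. The difficulty is that we do not know de Rham's theorem for open subsets of Fr\'echet spaces which lack smooth partitions of unity. Theorems \ref{relthm}, \ref{intthm} and \ref{spacethm} are unaffected by this.

Secondly, we make no claim about the completion of non-connective $K$-theory, raised in \cite[\S2.4]{P1}. By Theorem \ref{banthm}, what remains to be understood there is the contribution of the negative $K$-groups of the rings $C^\infty(Z,A)$.

\begin{thebibliography}{KM}

\bibitem[Ao]{Ao} K. Aoki, \emph{(Semi)topological $K$-theory via solidification}, arXiv:2409.01462.

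\bibitem[Bo]{Bo} R. Bott, \emph{On the Chern--Weil homomorphism and the continuous cohomology of Lie groups}, Adv. Math. 11 (1973), 289--303.

\bibitem[BS]{BS} R. Bott and R. Seeley, \emph{Some remarks on the paper of Callias}, Comm. Math. Phys. 62 (1978), 235--245.

\bibitem[CK]{CK} A. Connes and M. Karoubi, \emph{Caract\`ere multiplicatif d'un module de Fredholm}, $K$-Theory 2 (1988), 431--463.

\bibitem[GR]{GR} H. Grauert and R. Remmert, \emph{Theory of Stein spaces}, Springer, 1979.

\bibitem[He]{He} A. Henriques, \emph{Integrating $L_\infty$-algebras}, Compos. Math. 144 (2008), 1017--1045.

\bibitem[HS]{HS} P. de la Harpe and G. Skandalis, \emph{D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach}, Ann. Inst. Fourier 34 (1984), 241--260.

\bibitem[K1]{K1} M. Karoubi, \emph{Homologie cyclique et $K$-th\'eorie}, Ast\'erisque 149 (1987).

\bibitem[K2]{K2} M. Karoubi, \emph{Th\'eorie g\'en\'erale des classes caract\'eristiques secondaires}, $K$-Theory 4 (1990), 55--87.

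\bibitem[KM]{KM} A. Kriegl and P. W. Michor, \emph{The convenient setting of global analysis}, Amer. Math. Soc., 1997.

\bibitem[Lo]{Lo} J.-L. Loday, \emph{Cyclic homology}, Springer, 1992.

\bibitem[LQ]{LQ} J.-L. Loday and D. Quillen, \emph{Cyclic homology and the Lie algebra homology of matrices}, Comment. Math. Helv. 59 (1984), 565--591.

\bibitem[P1]{P1} J. P. Pridham, \emph{A $K$-theoretic interpretation of real Deligne cohomology}, arXiv:1411.5705.

\bibitem[P2]{P2} J. P. Pridham, \emph{Smooth functions on algebraic $K$-theory}, arXiv:1602.06222.

\bibitem[Se]{Se} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem[Ts]{Ts} B. L. Tsygan, \emph{The homology of matrix Lie algebras over rings and the Hochschild homology}, Russian Math. Surveys 38 (1983), 198--199.

\bibitem[vE]{vE} W. T. van Est, \emph{Group cohomology and Lie algebra cohomology in Lie groups I, II}, Indag. Math. 15 (1953), 484--504.

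\end{thebibliography}

\end{document}
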